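\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oP}{\overline{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Discontinuity of the Scattering Transform]{The Scattering Transform of an Integrable Signal Can Be Nowhere Continuous}
\author{Claude}
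\date{Autonomous unpublished manuscript}

\begin{abstract}
The normalized wavelet scattering transform maps a signal $f$ to a function $\oS f$ on a metric space of frequency paths. By analogy with the Fourier modulus, Mallat conjectured that $\oS f$ is continuous whenever $f$ is integrable. We disprove this conjecture in every dimension. For generic complex wavelets and a dense $G_\delta$ set of signals in $L^1(\R^d)$, the function $\oS f$ is essentially unbounded on every nonempty open set. The proof rests on a dichotomy: on nonnegative signals, the best constant in the scattering analogue of $\norm{\widehat f}_\infty\le\norm{f}_1$ is either $1$ or $\infty$. For generic analytic Schwartz wavelets, continuity fails even for generic Schwartz signals. On the line, the conjecture also fails for every sufficiently regular real wavelet.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Scattering transform; Dirac scattering metric; wavelets; Baire category

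\noindent\textbf{2020 Mathematics Subject Classification:} 42C40; 42C15; 42B10; 68T07

\section{Introduction}

\subsection{Motivation and related work}

The modulus of the Fourier transform is translation invariant, but small deformations of a signal can change it drastically at high frequencies. Mallat's scattering transform \cite{Mallat} was designed as a stable substitute. It replaces a single frequency by a path of wavelet filters and takes the modulus after each of them. The resulting features are used in classification \cite{BrunaMallat} and serve as a mathematical model of convolutional networks.

Most of the theory concerns the windowed transform, which averages its outputs at a fixed scale $2^J$. Its energy propagation is studied in \cite{Waldspurger,WGB,FG,Getter}, and its stability under deformations in \cite{Mallat,NT}. Exact translation invariance is only reached as $J\to\infty$. At a fixed depth this limit gives the nonwindowed coefficients studied in \cite{CHL}.

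To treat all depths at once, Mallat constructed a space of finite and infinite paths, with a measure and a metric derived from the scattering of the Dirac mass \cite[Section 3]{Mallat}. This space takes the place of the frequency domain. Dividing the coefficients of $f$ by those of the Dirac mass produces a function $\oS f$ on it, which takes the place of $|\widehat f|$. For instance, $\oS\delta=1$ almost everywhere, and $\oS f$ equals $|\int f|$ at the empty path.

The Fourier modulus of an integrable function is continuous, and Mallat conjectured the same for $\oS f$. Bruna \cite[Chapter 2]{Bruna} gave a partial affirmative answer, in which continuity is understood in a weak sense and the paths are restricted. To our knowledge, the conjecture itself has remained open:

\medskip
\emph{Is $\oS f$ continuous in the Dirac scattering metric for every $f\in L^1(\R^d)$?}

\subsection{Contributions}

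We show that the answer is negative. Let $\Gamma$ be the supremum of $\oS f(p)$ over all finite paths $p$ and all probability measures $f$. Theorem \ref{thm:generic} states that $\Gamma$ is either $1$ or $\infty$. In the second case, $\oS f$ is essentially unbounded on every nonempty open set for generic $f\in L^1(\R^d)$. Such a function has no point at which it is finite and continuous, and changing it on a null set does not help.

Theorem \ref{thm:kink} shows that $\Gamma=\infty$ for regular wavelets whose modulus has no kinks, and in particular for those whose zero set has vanishing surface measure. This has the following consequences.
\begin{itemize}
\item Every regular wavelet becomes a counterexample after an arbitrarily small smooth change of the phase of its Fourier transform (Corollary \ref{cor:complex}). This change preserves the admissibility condition of \cite{Mallat}. In every dimension there are also counterexamples among analytic wavelets with nonnegative Fourier transform.
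\item Smoothness and rapid decay of the signal do not restore continuity. For the latter wavelets, $\oS f$ is discontinuous for generic Schwartz functions $f$ (Theorem \ref{thm:schwartz}).
\item On the line, the conjecture fails for every regular real wavelet (Theorem \ref{thm:real}). Wavelets with kinks need a different argument here, which produces a discontinuity at an infinite path.
\end{itemize}
The cases that we do not cover are listed in Section \ref{sec:concl}.

\subsection{Structure of the paper}

Section \ref{sec:review} defines $\oS$ and shows that its values at finite paths cannot be altered by passing to another representative. Section \ref{sec:unbounded} proves the dichotomy and the genericity theorem. Section \ref{sec:kinks} relates $\Gamma$ to the kinks of the wavelet modulus. Section \ref{sec:appl} applies these results to complex and to real wavelets.

\subsection{Notation}

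A \emph{signal} is a finite real Borel measure on $\R^d$, for example a real function in $L^1(\R^d)$. Its total variation norm is $\norm{\cdot}_1$. Filters may be complex. We write $e(t):=e^{2\pi it}$ and $\widehat f(\xi):=\int f(x)e(-x\cdot\xi)\,dx$. Translations and dilations are $T_yf:=f(\cdot-y)$ and $D_sf:=s^df(s\,\cdot)$, extended to measures in the usual way. The $k$-dimensional Hausdorff measure is $\Hd^k$. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

Finite nonnegative measures converge \emph{narrowly} if their integrals against all bounded continuous functions converge. This convergence is metrizable, and
\begin{equation}\label{eq:narrow}
\nu_n\to\nu\text{ narrowly},\quad h\in L^1(\R^d)\quad\Longrightarrow\quad\norm{\nu_n*h-\nu*h}_1\to0 .
\end{equation}
Indeed, by linearity and density we may take $0\le h\in C_c(\R^d)$, and then Scheff\'e's lemma applies.

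\subsection{A brief review of the normalized scattering transform}\label{sec:review}

Fix generators $\psi^1,\dots,\psi^K\in L^1(\R^d)\cap L^2(\R^d)$. For $\lambda=(j,k)\in\Lambda:=\Z\times\{1,\dots,K\}$, put
\[
|\lambda|:=2^j,\qquad\psi_\lambda:=D_{2^j}\psi^k,\qquad m_\lambda(\xi):=\tfrac12\big(|\widehat{\psi_\lambda}(\xi)|^2+|\widehat{\psi_\lambda}(-\xi)|^2\big).
\]
If $K=1$, we identify $\lambda$ with $|\lambda|$. The following is assumed throughout.

\begin{assumption}\label{ass:LP}
We have $\sum_{\lambda\in\Lambda}m_\lambda(\xi)=1$ for all $\xi\ne0$, and each $m_\lambda$ is positive almost everywhere.
\end{assumption}

In \cite{Mallat} the generators are rotations of one wavelet. The first condition is then the Littlewood--Paley identity for real signals, and the second is the hypothesis under which the metric below is defined.

The identity forces $\widehat{\psi^k}(0)=0$. By Dini's theorem, the series converges uniformly on $\{1\le|\xi|\le2\}$. Hence there is $c_0>0$ such that every $\xi\neq0$ admits some $\lambda$ with
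\begin{equation}\label{eq:detect}
c_0|\xi|\le|\lambda|\le|\xi|/c_0\qquad\text{and}\qquad\max_\pm|\widehat{\psi_\lambda}(\pm\xi)|\ge c_0 .
\end{equation}
Define $\phi\in L^2(\R^d)$ by $\widehat\phi:=(\sum_{|\lambda|\le1}m_\lambda)^{1/2}$, and let $\phi_J:=D_{2^{-J}}\phi$. The same uniform convergence gives $\widehat\phi(\xi)\to1$ as $\xi\to0$.

Let $P$ be the set of finite words over $\Lambda$, called \emph{paths}, including the empty path $\emptyset$. Concatenation is written $pp'$. Let $\Lambda_J:=\{\lambda:|\lambda|>2^{-J}\}$, and let $P_J$ be the set of finite words over $\Lambda_J$. With $U[\emptyset]f:=f$, put
\[
U[p\lambda]f:=|U[p]f*\psi_\lambda|,\qquad S_J[p]f:=U[p]f*\phi_J .
\]
For real $h\in L^2(\R^d)$, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\sum_{\lambda\in\Lambda}\norm{h*\psi_\lambda}_2^2=\norm h_2^2,\qquad\sum_{|\lambda|\le2^{-J}}\norm{h*\psi_\lambda}_2^2=\norm{h*\phi_J}_2^2 .
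\end{equation}
The second identity also holds for signals. Iterating these identities with $||a|-|b||\le|a-b|$ gives the usual non-expansiveness: for real $g,h\in L^2(\R^d)$ and $n\in\N$,
\begin{equation}\label{eq:nonexp}
\sum_{k<n}\sum_{p\in\Lambda_J^k}\norm{S_J[p]g-S_J[p]h}_2^2+\sum_{p\in\Lambda_J^n}\norm{U[p]g-U[p]h}_2^2\le\norm{g-h}_2^2 .
\end{equation}
By Assumption \ref{ass:LP}, $U[p]f\ne0$ for every signal $f\ne0$.

The path space is $\oP:=P\cup\Lambda^\N$. For $p\in P$, the \emph{cylinder} $C(p)$ consists of all finite or infinite paths that begin with $p$, and
\[
C_J(p):=\{p\}\cup\bigcup_{|\lambda|\le2^{-J}}C(p\lambda).
\]
By \eqref{eq:planch} and Kolmogorov's extension theorem, each signal $f$ defines a measure $\mu_f$, carried by the infinite paths, with $\mu_f(C(p))=\norm{U[p]f}_2^2$ for $p\ne\emptyset$. It satisfies $\mu_f(C_J(p))=\norm{S_J[p]f}_2^2$. The \emph{Dirac scattering measure} is $\mu:=\mu_\delta$. The \emph{Dirac scattering metric} is given, for $q\neq q'$, by
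\[
\overline d(q,q'):=\inf\{\mu(C_J(p)):p\in P,\ J\in\Z,\ q,q'\in C_J(p)\}.
\]
For fixed $J$, the cells $C_J(p)$ with $p\in P_J$ are disjoint. The \emph{normalized scattering transform} is
\[
\oS f:=\liminf_{J\to\infty}\oS_Jf,\qquad\oS_Jf:=\sum_{p\in P_J}\frac{\norm{S_J[p]f}_2}{\norm{S_J[p]\delta}_2}\,\mathbf 1_{C_J(p)} .
\]

For every signal $h$, dominated convergence gives
\begin{equation}\label{eq:lowpass}
2^{dJ}\norm{h*\phi_J}_2^2=\int|\widehat h(2^{-J}\xi)|^2\,\widehat\phi(\xi)^2\,d\xi\longrightarrow|\widehat h(0)|^2\norm\phi_2^2 .
\end{equation}
So $\oS f(\emptyset)=|\widehat f(0)|$, and at a nonempty finite path
\[
\oS f(p)=R_p(f):=\frac{N_p(f)}{N_p(\delta)},\qquad\text{where }N_p(f):=\norm{U[p]f}_1 .
\]
By Young's inequality, $U[p]$ is Lipschitz for $\norm\cdot_1$. By \eqref{eq:narrow}, $N_p$ and $R_p$ are narrowly continuous on nonnegative signals.

We need two facts about the path space. The second is a form of energy conservation. It was proved in \cite{Mallat} under an admissibility condition, which Getter \cite{Getter} showed to be unnecessary. We include a short proof for our setting, using the positivity argument of \cite[Lemma 2.7]{Mallat}.

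\begin{lemma}\label{lem:paths}
\leavevmode
\begin{itemize}
\item[a)] Every nonempty open subset of $\oP$ contains a cylinder. Every neighborhood of an infinite path $q$ contains $C(p)$ for all sufficiently long initial segments $p$ of $q$.
\item[b)] For $\mu$-almost every path $q=(q_n)$, we have $\inf_n|q_n|=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a Schwartz function $w\ge0$ of integral $1$, with $\widehat w$ supported in the unit ball. If $0\le h\in L^2(\R^d)$, then modulating $D_\varepsilon w$ cannot increase $\norm{h*D_\varepsilon w}_2$. Thus, for all $\eta\in\R^d$,
\[
\int|\widehat h(\xi)|^2\,\big|\widehat w\big((\xi-\eta)/\varepsilon\big)\big|^2\,d\xi\le\int_{|\xi|\le\varepsilon}|\widehat h|^2 .
\]
Since $|\widehat w|\ge\frac12$ near $0$, a covering argument yields $c_d\in(0,1]$ such that
\begin{equation}\label{eq:positive}
\int_{|\xi|\le\varepsilon}|\widehat h|^2\ge c_d\,(\varepsilon/r)^d\int_{|\xi|\le r}|\widehat h|^2,\qquad0<\varepsilon\le r .
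\end{equation}

a) For a finite path $p$, the cell $C_J(p)$ contains $p$ and a cylinder. Its diameter tends to $0$ by \eqref{eq:lowpass}.

Next, choose $\varepsilon<r$ such that, for all $\lambda$, we have $m_\lambda\le\frac12$ outside $\{\varepsilon|\lambda|<|\xi|\le r|\lambda|\}$. By \eqref{eq:positive}, this outside region carries at least the fraction $c:=c_d(\varepsilon/r)^d$ of $\norm h_2^2$. Taking $h=U[p]\delta$, we obtain $\mu(C(p\lambda))\le(1-c/2)\mu(C(p))$ for $p\neq\emptyset$. The diameter of $C(p\lambda)$ is at most $\mu(C(p))$, so it tends to $0$ along every infinite path.

b) Fix $J$, and put $W_n(h):=\sum_{p\in\Lambda_J^n}\norm{U[p]h}_2^2$. It suffices to show that $W_n(h)\to0$ for real $h\in L^2(\R^d)$, and to apply this to $h=|\psi_\lambda|$. By \eqref{eq:nonexp}, we may assume $h\in H^1(\R^d)$. From $|\nabla|g||\le|\nabla g|$ and \eqref{eq:planch}, we get $\sum_{p\in\Lambda_J^n}\norm{\nabla U[p]h}_2^2\le\norm{\nabla h}_2^2$.

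Choose $\varepsilon$ such that $\widehat{\phi_J}^2\ge\frac12$ for $0<|\xi|\le\varepsilon$. For $n\ge1$ and $r\geq\varepsilon$, \eqref{eq:positive} and Chebyshev's inequality give
\[
W_n(h)-W_{n+1}(h)=\sum_{p\in\Lambda_J^n}\norm{S_J[p]h}_2^2\ge\frac{c_d}2\Big(\frac\varepsilon r\Big)^d\Big(W_n(h)-\frac{\norm{\nabla h}_2^2}{(2\pi r)^2}\Big).
\]
The sequence $W_n(h)$ decreases, so the left side tends to $0$. Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

Finite paths form a null set. Nevertheless, the values of $\oS f$ there determine its average behavior nearby. This is a weak continuity statement of the kind considered in \cite{Bruna}.

\begin{proposition}\label{prop:lebesgue}
For every signal $f$ and every nonempty finite path $p$,
\[
\lim_{J\to\infty}\frac1{\mu(C_J(p))}\int_{C_J(p)}|\oS f-R_p(f)|^2\,d\mu=0 .
\]
In particular, $\essinf_{C(p)}\oS f\le R_p(f)\le\esssup_{C(p)}\oS f$.
\end{proposition}

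\begin{proof}
Put $R:=R_p(f)$ and $h:=U[p]f-R\,U[p]\delta$, so that $\widehat h(0)=0$. Let $J$ be so large that $p\in P_J$.

For $L\ge J$, consider the cells $C_L(p')$ with $p'=p$ or $p'=p\lambda p''$, where $2^{-L}<|\lambda|\le2^{-J}$ and $p''\in P_L$. By Lemma \ref{lem:paths}b), they partition $C_J(p)$ up to a null set. These partitions are nested, and $(\oS_Lf)^2$ equals the ratio of $\mu_f$ to $\mu$ on each cell. It is therefore a nonnegative supermartingale in $L$, and $\oS_Lf\to\oS f$ almost everywhere on $C_J(p)$.

By \eqref{eq:nonexp} and \eqref{eq:planch},
\begin{align*}
\int_{C_J(p)}|\oS_Lf-R|^2\,d\mu&\le\sum_{p'}\norm{S_L[p']f-S_L[p'](R\delta)}_2^2\\
&\le\norm{h*\phi_L}_2^2+\sum_{2^{-L}<|\lambda|\le2^{-J}}\norm{h*\psi_\lambda}_2^2=\norm{h*\phi_J}_2^2 .
\end{align*}
By Fatou's lemma, the same bound holds for $\oS f$. Finally, \eqref{eq:lowpass} shows that $\norm{h*\phi_J}_2^2=o(2^{-dJ})$, while $2^{dJ}\mu(C_J(p))$ has a positive limit.
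\end{proof}

\section{Unbounded Scattering Coefficients}\label{sec:unbounded}

The Fourier modulus of a probability measure never exceeds that of the Dirac mass. The corresponding quantity for scattering is
\[
\Gamma:=\sup\{R_p(a):\emptyset\ne p\in P,\ a\text{ a probability measure}\}\ge1 .
\]
Before turning to the proofs, we illustrate the mechanism with the Haar wavelet $\psi=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$, which satisfies Assumption \ref{ass:LP}.

Let $a:=\frac12(\delta_0+\delta_{1/4})$. On consecutive intervals of length $\frac14$, the function $|a*\psi|$ takes the values $\frac12,1,0,1,\frac12$. Its jumps add up to $4$, whereas those of $|\psi|=\mathbf 1_{[0,1)}$ add up to $2$. Convolution with $\psi_4$ turns each jump into a tent of proportional height, and these tents do not overlap. Hence $R_{(1,4)}(a)=2$.

Now place two copies of $a$ far apart, each with weight $\frac12$. The path $(1,4)$ processes them almost independently. Seen at a much coarser scale, the output again looks like a multiple of $a$, while the output for $\delta$ looks like a multiple of $\delta$. A rescaled copy of the same path then gains another factor of nearly $2$. After many repetitions, a signal of tiny mass has a huge normalized coefficient. It can be added, far away, to any other signal.

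Three tools make this precise: covariance under dilations, approximate additivity on separated signals, and Baire's theorem. F\"uhr and Getter \cite[Section 2]{FG} combine the same tools to prove slow energy decay, with separation in frequency and estimates in $L^2$. We need separation in space and estimates in $L^1$.

\begin{lemma}\label{lem:add}
Let $f_1,\dots,f_m$ be signals, and let $\emptyset\ne p\in P$. As $\min_{i\ne l}|y_i-y_l|\to\infty$,
\[
\Big\lVert U[p]\sum_iT_{y_i}f_i-\sum_iT_{y_i}U[p]f_i\Big\rVert_1\to0 .
\]
In particular, $R_p(\sum_iT_{y_i}f_i)\to\sum_iR_p(f_i)$.
\end{lemma}

\begin{proof}
For complex $h_i\in L^1(\R^d)$, we have
\begin{equation}\label{eq:add}
\Big\lVert\,\Big|\sum_iT_{y_i}h_i\Big|-\sum_iT_{y_i}|h_i|\,\Big\rVert_1\to0 .
\end{equation}
This is clear for compactly supported functions, and it follows in general by approximation. Taking $h_i=f_i*\psi_\lambda$ proves the claim for paths of length one. Since each $U[\lambda]$ is Lipschitz for $\norm\cdot_1$, the general case follows by induction.
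\end{proof}

For a path $p'$, let $p'_n$ be the path obtained by multiplying all its scales by $2^{-n}$. Dilations commute with the modulus and respect convolution, so
\begin{equation}\label{eq:cov}
N_{p'_n}(h)=N_{p'}(D_{2^n}h).
\end{equation}

\begin{lemma}\label{lem:product}
Let $p,p'$ be nonempty finite paths. Let $a$ be a probability measure, and let $b=\sum_ib_i\delta_{y_i}$ be a finitely supported probability measure with distinct atoms $y_i$. Put $h_n:=\sum_ib_iT_{2^ny_i}a$. Then
\[
\lim_{n\to\infty}R_{pp'_n}(h_n)=R_p(a)\,R_{p'}(b).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:add}, the function $D_{2^n}U[p]h_n$ differs from $\sum_ib_iT_{y_i}D_{2^n}U[p]a$ by $o(1)$ in $L^1(\R^d)$. It thus converges narrowly to $N_p(a)\,b$. By \eqref{eq:cov} and narrow continuity,
\[
N_{pp'_n}(h_n)=N_{p'}(D_{2^n}U[p]h_n)\longrightarrow N_p(a)\,N_{p'}(b).
\]
The case $a=b=\delta$ gives $N_{pp'_n}(\delta)\to N_p(\delta)N_{p'}(\delta)>0$. Dividing completes the proof.
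\end{proof}

In the next theorem, $X$ is a Banach space of real functions that contains the real test functions, embeds continuously into $L^1(\R^d)$, and has a translation invariant norm. Examples are $L^1$, $L^1\cap L^2$ and the Sobolev spaces $W^{m,1}$.

\begin{theorem}\label{thm:generic}
Either $\Gamma=1$ or $\Gamma=\infty$. If $\Gamma=\infty$, then for generic $f\in X$, the function $\oS f$ is essentially unbounded on every nonempty open subset of $\oP$. The same holds for generic $f$ in the cone of nonnegative elements of $X$.
\end{theorem}

\begin{proof}
Finitely supported probability measures are narrowly dense among all probability measures, so they suffice in the definition of $\Gamma$. Lemma \ref{lem:product} then gives $\Gamma\ge\Gamma^2$, which proves the dichotomy.

Suppose that $\Gamma=\infty$. For $\emptyset\ne p\in P$ and $M\in\N$, the set
\[
O_{p,M}:=\{f\in X:R_{\tilde p}(f)>M\text{ for some finite path }\tilde p\in C(p)\}
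\]
is open. We show that it is dense.

Fix a probability density $a\in C_c^\infty(\R^d)$, and recall that $R_p(a)>0$. Let $f\in X$ and $\varepsilon>0$. Choose $p'$ and a finitely supported probability measure $b$ with $\varepsilon R_p(a)R_{p'}(b)>M$. By Lemma \ref{lem:product}, there are a finite path $\tilde p\in C(p)$ and a convex combination $h$ of translates of $a$ such that $\varepsilon R_{\tilde p}(h)>M$. By Lemma \ref{lem:add},
\[
\lim_{|y|\to\infty}R_{\tilde p}(f+\varepsilon T_yh)=R_{\tilde p}(f)+\varepsilon R_{\tilde p}(h)>M .
\]
Moreover, $\norm{\varepsilon T_yh}_X\le\varepsilon\norm a_X$, where $a$ does not depend on $\varepsilon$. Hence $O_{p,M}$ is dense. Since $h\ge0$, it is also dense in the nonnegative cone, which is closed in $X$.

By Baire's theorem, a generic $f$ belongs to all the countably many sets $O_{p,M}$. For such $f$, Proposition \ref{prop:lebesgue} shows that $\oS f$ is essentially unbounded on every cylinder. Lemma \ref{lem:paths}a) concludes the proof.
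\end{proof}

Thus a single pair $(p,a)$ with $R_p(a)>1$ refutes the conjecture for a given filter bank. In particular, it is false for the Haar wavelet.

\section{Kinks of the Wavelet Modulus}\label{sec:kinks}

We now show that $\Gamma=\infty$ for a large class of smooth wavelets, using paths of length two whose second frequency is very high. Such a path detects the kinks that the modulus creates at the zeros of $f*\psi$. These kinks can be present for $f$ and absent for $\delta$.

\begin{definition}
The filter bank is \textbf{regular} if, for each $k$, the following hold:
\begin{itemize}
\item[(i)] $\psi^k$ is $C^2$, and its derivatives of order at most two are bounded and integrable.
\item[(ii)] $\psi^k=\Delta\Theta^k$ for some $\Theta^k\in L^1(\R^d)$ with $\int\Theta^k=0$.
\end{itemize}
A generator $\psi$ is \textbf{kink-free} if the distribution $\Delta|\psi|$ belongs to $L^1(\R^d)$.
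\end{definition}

On the line, (ii) holds if $x^2\psi^k$ is integrable and $\psi^k$ has three vanishing moments. In any dimension, both conditions hold for Schwartz functions whose Fourier transform vanishes to infinite order at the origin.

\begin{lemma}\label{lem:kato}
If $\psi$ is a generator of a regular filter bank and $\Hd^{d-1}(\{\psi=0\})=0$, then $\psi$ is kink-free.
\end{lemma}

\begin{proof}
Kato's inequality \cite{Kato} gives $\Delta|\psi|\ge-|\Delta\psi|$ in the sense of distributions. So $\sigma:=\Delta|\psi|+|\Delta\psi|$ is a nonnegative Radon measure. Test it against a smooth cutoff that equals $1$ on a ball of radius $r$ and is supported in the doubled ball.

As $r\to\infty$, moving both derivatives onto the cutoff shows that $\sigma$ is finite. For $r\le1$, move only one derivative. Since $|\psi|$ is Lipschitz and $\Delta\psi$ is bounded, every ball of radius $r$ has $\sigma$-measure at most $Cr^{d-1}$. Hence $\sigma(\{\psi=0\})=0$. Off this closed set, $|\psi|$ is $C^2$. So $\sigma$ is absolutely continuous.
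\end{proof}

The next lemma is a version of Riemann's second theorem on trigonometric series \cite[Chapter IX]{Zygmund}.

\begin{lemma}\label{lem:corner}
Let $v\ge0$ be a continuous function on $\R$ that is either integrable or $1$-periodic. Suppose that $v(s)=0$ and $\liminf_{r\downarrow0}v(s+r)/r>0$ for some $s$. Then
\[
\limsup_{t\to\infty}t^2|\widehat v(t)|>0,
\]
where $t$ runs through the integers in the periodic case.
\end{lemma}

\begin{proof}
Otherwise $\widehat v(t)=o(t^{-2})$ as $|t|\to\infty$, and Fourier inversion gives
\[
v(s+r)\le v(s+r)+v(s-r)-2v(s)\le4\int\sin^2(\pi rt)\,|\widehat v(t)|\,dt .
\]
The range $|t|\le t_0$ contributes $O(r^2)$. The rest contributes at most $Cr\sup_{|t|>t_0}t^2|\widehat v(t)|$. Hence $v(s+r)=o(r)$, a contradiction. In the periodic case, replace the integral by a sum.
\end{proof}

\begin{theorem}\label{thm:kink}
If the filter bank is regular and $\psi^1$ is kink-free, then $\Gamma=\infty$.
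\end{theorem}

\begin{proof}
Write $\psi:=\psi^1$ and $\lambda_0:=(0,1)$.

\emph{Step 1: The Dirac coefficients are small.} For $\lambda=(j,k)$, we have
\[
|\psi|*\psi_\lambda=|\lambda|^{-2}\,(\Delta|\psi|)*D_{|\lambda|}\Theta^k .
\]
If $g\in L^1(\R^d)$, then $\norm{g*D_s\Theta^k}_1\to0$ as $s\to\infty$, because $\int\Theta^k=0$. Therefore
\begin{equation}\label{eq:dirac}
N_{\lambda_0\lambda}(\delta)=o(|\lambda|^{-2})\qquad\text{as }|\lambda|\to\infty .
\end{equation}

\emph{Step 2: A nonnegative periodic input with a kink.} Choose $\xi\neq0$ such that $m_{\lambda_0}(\xi)>0$ and $m_{\lambda_0}(2\xi)>0$. Let $V$ be the four-dimensional real space spanned by $\cos2\pi ls$ and $\sin2\pi ls$, for $l=1,2$. For $\gamma\in V$, convolving $x\mapsto\gamma(\xi\cdot x)$ with $\psi$ gives $x\mapsto(A\gamma)(\xi\cdot x)$, where $A$ multiplies the $l$-th Fourier coefficient by $\widehat\psi(l\xi)$.

The map $A$ commutes with differentiation, and it is injective on $V$ by the choice of $\xi$. The equation $A\gamma(0)=0$ imposes two real conditions, so it has a solution $\gamma\ne0$. The trigonometric polynomial $A\gamma$ vanishes at $0$ to finite order. Replacing $\gamma$ by a small multiple of a suitable derivative, we may assume that this zero is simple and that $|\gamma|\le1$.

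Put $G(x):=1+\gamma(\xi\cdot x)\ge0$ and $v:=|A\gamma|$. Since $\widehat\psi(0)=0$, we have $U[\lambda_0]G(x)=v(\xi\cdot x)$. By Lemma \ref{lem:corner}, $|\widehat v(l)|\ge cl^{-2}$ for some $c>0$ and infinitely many $l\in\N$.

For such $l$, choose $\lambda$ as in \eqref{eq:detect} for the frequency $l\xi$. The mean modulus of a periodic function dominates each of its Fourier coefficients. Hence the periodic function $U[\lambda_0\lambda]G$ has mean at least
\begin{equation}\label{eq:mean}
|\widehat v(l)|\max_\pm|\widehat{\psi_\lambda}(\pm l\xi)|\ge c'|\lambda|^{-2},
\end{equation}
with $c'>0$ independent of $l$.

\emph{Step 3: Localization.} Fix a probability density $w$, and let $w_L:=D_{1/L}w$. For bounded $H$ and any $\lambda'\in\Lambda$,
\[
\norm{(Hw_L)*\psi_{\lambda'}-(H*\psi_{\lambda'})w_L}_1\le\norm H_\infty\int|\psi_{\lambda'}(y)|\,\norm{T_yw_L-w_L}_1\,dy ,
\]
which tends to $0$ as $L\to\infty$. Applying this twice gives
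\[
\norm{U[\lambda_0\lambda](Gw_L)-(U[\lambda_0\lambda]G)\,w_L}_1\to0 .
\]
If $H$ is a continuous periodic function of $\xi\cdot x$, then $\int Hw_L$ tends to the mean of $H$, by the Riemann--Lebesgue lemma and uniform approximation. So $\norm{Gw_L}_1\to1$, and $N_{\lambda_0\lambda}(Gw_L)$ tends to the mean of $U[\lambda_0\lambda]G$.

By \eqref{eq:mean}, we conclude that $\Gamma\ge c'|\lambda|^{-2}/N_{\lambda_0\lambda}(\delta)$ along a sequence with $|\lambda|\to\infty$. Now \eqref{eq:dirac} gives $\Gamma=\infty$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Scattering with complex wavelets}

A zero of a complex function imposes two real conditions. One therefore expects Lemma \ref{lem:kato} to apply to most complex wavelets. The following form of the standard transversality argument confirms this.

\begin{lemma}\label{lem:trans}
Let $\mathcal T$ be a real Fr\'echet space, and let $(\tau,x)\mapsto\psi_\tau(x)\in\C$ be continuous on $\mathcal T\times\R^d$ and $C^1$ on finite-dimensional affine subspaces. Suppose that, for a dense set of $\tau$, the directional derivatives $\partial_\theta\psi_\tau(x)$, $\theta\in\mathcal T$, span $\C$ over $\R$ at every zero $x$ of $\psi_\tau$. Then $\Hd^{d-1}(\{\psi_\tau=0\})=0$ for generic $\tau$.
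\end{lemma}

\begin{proof}
Fix a closed ball $Q$ and $n\in\N$. Consider the set of $\tau$ for which $\{\psi_\tau=0\}\cap Q$ is covered by finitely many open balls whose radii satisfy $\sum_ir_i^{d-1}<1/n$. This set is open. By Baire's theorem, it suffices to show that it is dense.

Let $\tau$ have the spanning property. By compactness, there are $\theta_1,\dots,\theta_m$ such that $F(t,x):=\psi_{\tau+\sum_it_i\theta_i}(x)$ is a submersion at each of its zeros with $x\in Q$ and $|t|$ small. The set $Z$ of these zeros lies in a $C^1$ manifold of dimension $m+d-2$, so $\Hd^{m+d-1}(Z)=0$. Eilenberg's inequality \cite[2.10.25]{Federer} states that
\[
\int^*_{\R^m}\Hd^{d-1}(\{x:(t,x)\in Z\})\,dt\le C\,\Hd^{m+d-1}(Z).
\]
So for almost every small $t$, the zeros of $F(t,\cdot)$ in $Q$ form a compact $\Hd^{d-1}$-null set. Such a set has the required cover.
\end{proof}

We consider two families. For the first, start from any regular filter bank. Choose a ball $B$ on whose closure $\widehat{\psi^1}$ has no zeros, and let $\mathcal T_1$ be the space of real smooth functions supported in $\overline B$. Replace $\psi^1$ by $\psi_\tau$, where
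\begin{equation}\label{eq:phase}
\widehat{\psi_\tau}:=e^{i\tau}\widehat{\psi^1},\qquad\tau\in\mathcal T_1 .
\end{equation}
If the other generators are rotations of $\psi^1$, replace them by the same rotations of $\psi_\tau$. This leaves all $m_\lambda$ unchanged. It also preserves regularity, because $\psi_\tau-\psi^1$ is the convolution of $\psi^1$ with a Schwartz function.

For the second family, fix a finite group $\mathcal G$ of orthogonal matrices that contains $-I$ and under which the orbit of the first unit vector spans $\R^d$. Let $\rho(\xi):=\exp(-|\xi|^2-1/\xi_1)$ for $\xi_1>0$, and $\rho(\xi):=0$ otherwise. Let $\mathcal T_2$ be the space of real smooth functions that are bounded together with all their derivatives. For $\tau\in\mathcal T_2$, put
\begin{equation}\label{eq:analytic}
\widehat{\psi_\tau}:=\frac{e^\tau\rho}{\sqrt{\Sigma_\tau}},\qquad\Sigma_\tau(\xi):=\frac12\sum_{j\in\Z}\sum_{r\in\mathcal G}(e^\tau\rho)(2^jr\xi)^2 .
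\end{equation}
The function $\Sigma_\tau$ is smooth and positive away from $0$, and it is invariant under $\mathcal G$ and dyadic dilations. Hence $\widehat{\psi_\tau}$ is a Schwartz function that is positive for $\xi_1>0$ and zero elsewhere. The functions $\psi_\tau(r\,\cdot)$, with $r$ running through representatives of $\mathcal G/\{\pm I\}$, generate a regular filter bank satisfying Assumption \ref{ass:LP}.

\begin{corollary}\label{cor:complex}
In both families \eqref{eq:phase} and \eqref{eq:analytic}, the wavelet $\psi_\tau$ is kink-free for generic $\tau$. For such $\tau$ and generic $f\in L^1(\R^d)$, the function $\oS f$ is essentially unbounded on every nonempty open set.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:kato} and Theorems \ref{thm:kink} and \ref{thm:generic}, it suffices to verify the spanning condition of Lemma \ref{lem:trans}.

For \eqref{eq:phase}, we have $\partial_\theta\psi_\tau(x)=i\int\theta(\xi)\widehat{\psi_\tau}(\xi)e(x\cdot\xi)\,d\xi$. If these numbers lie on a real line through $0$, then $\widehat{\psi_\tau}(\xi)e(x\cdot\xi)$ has constant argument on $B$. So a continuous argument of $\widehat{\psi_\tau}$ is affine on $B$. This happens for at most one $\tau$, since no nonzero element of $\mathcal T_1$ is affine on $B$.

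For \eqref{eq:analytic}, write $\psi:=\psi_\tau$. Let $g$ be a real test function on $\{\xi_1>0\}$, and put $\theta(\xi):=(g(\xi)-g(\xi/2))/\widehat\psi(\xi)^2$. The series for $\partial_\theta\Sigma_\tau$ telescopes to $0$. Thus $\partial_\theta\widehat\psi=\theta\widehat\psi$, and
\[
\partial_\theta\psi(x)=\int g(\xi)\left(\frac{e(x\cdot\xi)}{\widehat\psi(\xi)}-2^d\,\frac{e(2x\cdot\xi)}{\widehat\psi(2\xi)}\right)d\xi .
\]
Suppose that these numbers lie on a real line through $0$. Then, for some $\alpha\in\R$, the function $u(\xi):=\cos(2\pi x\cdot\xi+\alpha)/\widehat\psi(\xi)$ satisfies $u(\xi)=2^du(2\xi)$ for $\xi_1>0$. Since $\widehat\psi$ vanishes to infinite order at $0$,
\[
\cos(2\pi2^{-n}x\cdot\xi+\alpha)=2^{nd}u(\xi)\,\widehat\psi(2^{-n}\xi)=o(2^{-n}).
\]
This forces $\cos\alpha=0$ and $x\cdot\xi=0$ whenever $\xi_1>0$, so $x=0$. But $\psi(0)=\int\widehat\psi>0$, so $x$ is not a zero.
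\end{proof}

The admissibility condition of \cite[Theorem 2.6]{Mallat} involves the wavelet and the low-pass filter only through the moduli of their Fourier transforms. By \eqref{eq:phase}, every regular admissible wavelet is therefore a limit of admissible wavelets for which the conjecture fails.

The signals in Theorem \ref{thm:generic} may decay slowly. Our next result shows that rapid decay does not rescue the conjecture. It applies to generic members of the family \eqref{eq:analytic}.

\begin{theorem}\label{thm:schwartz}
Let the filter bank be regular. Suppose that $\psi:=\psi^1$ is a kink-free Schwartz function and that $\{\widehat\psi\ne0\}=\{\xi_1>0\}$. Then, for generic $f$ in the real Schwartz space, $\oS f$ is essentially unbounded in every neighborhood of the empty path.
\end{theorem}

\begin{proof}
Let $\lambda_0:=(0,1)$. We show that $\sup_\lambda R_{\lambda_0\lambda}(f)=\infty$ for generic $f$. By \eqref{eq:cov}, the same then holds with $(j,1)$ in place of $\lambda_0$, simultaneously for all $j\in\Z$. Every neighborhood of $\emptyset$ contains some cylinder $C((j,1))$, so the theorem follows from Proposition \ref{prop:lebesgue}. Since the condition on $f$ defines a $G_\delta$ set, only density needs proof.

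Write $x=(x_1,x')$, omitting $x'$ if $d=1$. Suppose first that $h:=f*\psi$ vanishes on a hyperplane $\{x_1=L\}$ and that $\partial_1h$ does not vanish identically there. By Fatou's lemma, $v(s):=\int|h(s,x')|\,dx'$ satisfies the hypotheses of Lemma \ref{lem:corner} at $s=L$. Its Fourier transform at $t$ equals that of $|h|$ at $(t,0)$. With $\lambda$ chosen by \eqref{eq:detect} for this frequency,
\[
N_{\lambda_0\lambda}(f)=\norm{\,|h|*\psi_\lambda}_1\ge c_0|\widehat v(t)| .
\]
So $\limsup_{|\lambda|\to\infty}|\lambda|^2N_{\lambda_0\lambda}(f)>0$, and \eqref{eq:dirac} gives $\sup_\lambda R_{\lambda_0\lambda}(f)=\infty$.

It remains to approximate any real $f$ with $\widehat f\in C_c^\infty(\R^d)$ by signals of this kind. Given $\theta\in C_c^\infty((1,2))$ and $\beta\in C_c^\infty(\R^{d-1})$, define a real Schwartz function $g$ by
\[
\widehat g(\xi):=\theta(\xi_1)\,\beta(\xi')\,e(-L\xi_1)/\widehat\psi(\xi)\quad\text{for }\xi_1>0,\qquad\widehat g(-\xi):=\overline{\widehat g(\xi)} .
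\]
Then $g*\psi(x)=\check\theta(x_1-L)\,\check\beta(x')$, where $\check{\ }$ denotes the inverse Fourier transform.

Fix $\theta$ with $\int\theta=1$, and take
\[
\beta(\xi'):=-\int\widehat f(\xi)\,\widehat\psi(\xi)\,e(L\xi_1)\,d\xi_1 .
\]
Then $(f+g)*\psi$ vanishes on $\{x_1=L\}$. The function $\beta$ is supported in a fixed compact set, and all its derivatives decay faster than any power of $L$. Hence $g\to0$ in the Schwartz topology as $L\to\infty$.

Finally, for fixed $L$, construct $g_1$ in the same way from $\beta_1\ne0$ and $\theta_1$, where $\int\theta_1=0$ and $\int t\,\theta_1(t)\,dt\ne0$. For all but at most one $\varepsilon\in\R$, the signal $f+g+\varepsilon g_1$ has both required properties.
\end{proof}

\subsection{Scattering with real wavelets}

Now let $d=K=1$, and let $\psi=\Theta''$ be real and regular. A real wavelet changes sign, so it usually has kinks. These kinks are stable under perturbations, and we use them to carry the coarse shape of a signal along an infinite path.

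For real $h\in W^{2,1}(\R)$, define the purely atomic measure
\[
\kappa(h):=2\sum_{z:\,h(z)=0}|h'(z)|\,\delta_z ,
\]
and put $\kappa_0:=\norm{\kappa(\psi)}_1$. Scales $s,t$ range over the powers of $2$.

\begin{lemma}\label{lem:kappa}
Let $h\in W^{2,1}(\R)$ be real, and let $\nu\ge0$ be a finite, purely atomic measure.
\begin{itemize}
\item[a)] The measure $\kappa(h)$ is finite, and $|h|''=\sgn(h)h''+\kappa(h)$. The map $\kappa$ is continuous from $W^{2,1}(\R)$ to the narrow topology.
\item[b)] As $s\to\infty$, we have $s^2\norm\Theta_1^{-1}\,U[s]|h|\to\kappa(h)$ narrowly.
\item[c)] As $t\to\infty$, we have $t^{-2}\kappa(\nu*\psi_t)\to\kappa_0\nu$ narrowly.
\end{itemize}
\end{lemma}

\begin{proof}
a) If $I=(y,z)$ is a component of $\{h\ne0\}$, then
\[
(|h|\mathbf 1_I)''=\sgn(h)h''\mathbf 1_I+|h'(y)|\delta_y+|h'(z)|\delta_z ,
\]
with infinite endpoints omitted. The two atoms have total mass $-\int_I\sgn(h)h''$. Summing over $I$ proves the formula and gives
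\begin{equation}\label{eq:mass}
\norm{\kappa(h)}_1=-\int\sgn(h)h'' .
\end{equation}
Let $h_n\to h$ in $W^{2,1}(\R)$. Since $h''=0$ almost everywhere on $\{h=0\}$, we get $\sgn(h_n)h_n''\to\sgn(h)h''$ in $L^1(\R)$. So $\kappa(h_n)\to\kappa(h)$ as distributions, and the masses converge. For nonnegative measures, this implies narrow convergence.

b) We have $s^2U[s]|h|=\big|\,|h|''*D_s\Theta\,\big|$. The term $\sgn(h)h''$ contributes $o(1)$ in $L^1(\R)$, since $\int\Theta=0$. Approximating $\kappa(h)$ by finitely many atoms and using \eqref{eq:add} after rescaling, we see that $|\kappa(h)*D_s\Theta|-\kappa(h)*D_s|\Theta|\to0$ in $L^1(\R)$. The claim follows.

c) Write $\nu=\sum_i\nu_i\delta_{z_i}$ with $\nu_i>0$ and distinct $z_i$. By a),
\[
t^{-2}\kappa(\nu*\psi_t)=t^{-2}|\nu*\psi_t|''-\sum_i\nu_i\sgn(\nu*\psi_t)\,T_{z_i}D_t\psi'' .
\]
The first term has total mass zero and tends to $0$ as a distribution. For each $i$ and $y$, we have $t^{-1}(\nu*\psi_t)(z_i+y/t)\to\nu_i\psi(y)$. By dominated convergence and \eqref{eq:mass}, the integral of the sum against a bounded continuous function $\varphi$ tends to
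\[
\sum_i\nu_i\varphi(z_i)\int\sgn(\psi)\psi''=-\kappa_0\int\varphi\,d\nu .
\]
We again obtain convergence as distributions and convergence of the masses.
\end{proof}

\begin{theorem}\label{thm:real}
For every regular real wavelet on the line, there is a nonnegative $f\in L^1(\R)\cap L^2(\R)$ such that $\oS f$ does not agree almost everywhere with any continuous real function. If the wavelet has a simple zero, then $f$ can be chosen in $C_c^\infty(\R)$.
\end{theorem}

\begin{proof}
If $\kappa_0=0$, then $\psi$ is kink-free by Lemma \ref{lem:kappa}a), and Theorems \ref{thm:kink} and \ref{thm:generic} apply. So suppose that $\kappa_0>0$, which means that $\psi$ has a simple zero.

Since $\psi$ takes both signs, there is $y$ such that $\nu:=\frac12(\delta_0+\delta_y)$ satisfies $\norm{\nu*\psi}_1=(1-3\eta)\norm\psi_1$ with $\eta>0$. By \eqref{eq:narrow}, there is a narrowly open set $\mathcal O$ of pairs of nonnegative measures that contains $(\nu,\delta)$ and such that
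\begin{equation}\label{eq:gap}
\frac{\norm\alpha_1}{\norm\beta_1}\ge1-\eta\quad\text{and}\quad\frac{\norm{\alpha*\psi}_1}{\norm{\beta*\psi}_1}\le1-2\eta\qquad\text{for all }(\alpha,\beta)\in\mathcal O .
\end{equation}

We construct $f$, finite paths $p_i$, constants $c_i>0$ and real functions $g_i,h_i\in W^{2,1}(\R)$ with
\begin{equation}\label{eq:induct}
U[p_i]f=|g_i|,\qquad U[p_i]\delta=|h_i|,\qquad\big(c_i\kappa(g_i),c_i\kappa(h_i)\big)\in\mathcal O .
\end{equation}
By Lemma \ref{lem:kappa}c), the pair $(\kappa_0t^2)^{-1}(\kappa(\nu*\psi_t),\kappa(\psi_t))$ lies in $\mathcal O$ for some $t$. By \eqref{eq:narrow}, applied to $\psi_t$ and its derivatives, and by Lemma \ref{lem:kappa}a), this remains true when $\nu$ is replaced by a probability density $f\in C_c^\infty(\R)$ that is narrowly close to $\nu$. Fix such an $f$. Then \eqref{eq:induct} holds for $p_1:=(t)$.

Assume \eqref{eq:induct}, and put $\alpha:=c_i\kappa(g_i)$ and $\beta:=c_i\kappa(h_i)$. These measures are purely atomic. By Lemma \ref{lem:kappa}c), we can choose $t$ such that
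\begin{equation}\label{eq:next}
(\kappa_0t^2)^{-1}\big(\kappa(\alpha*\psi_t),\kappa(\beta*\psi_t)\big)\in\mathcal O .
\end{equation}
By Lemma \ref{lem:kappa}b), as $s\to\infty$,
\[
(\alpha_s,\beta_s):=c_is^2\norm\Theta_1^{-1}\big(U[p_is]f,\,U[p_is]\delta\big)\longrightarrow(\alpha,\beta)\quad\text{narrowly}.
\]
Fix $s$ so large that $(\alpha_s,\beta_s)\in\mathcal O$ and that \eqref{eq:next} holds with $(\alpha_s,\beta_s)$ in place of $(\alpha,\beta)$. The latter is possible by \eqref{eq:narrow} and Lemma \ref{lem:kappa}a). Then \eqref{eq:induct} holds for
\[
p_{i+1}:=p_ist,\qquad g_{i+1}:=U[p_is]f*\psi_t,\qquad h_{i+1}:=U[p_is]\delta*\psi_t ,
\]
with $c_{i+1}:=c_is^2/(\kappa_0t^2\norm\Theta_1)$. Moreover, \eqref{eq:gap} applied to $(\alpha_s,\beta_s)$ gives
\[
R_{p_is}(f)\ge1-\eta,\qquad R_{p_is1}(f)\le1-2\eta ,
\]
where $p_is1$ is the path $p_is$ followed by the scale $1$.

Let $q$ be the infinite path that extends all $p_i$. By Proposition \ref{prop:lebesgue}, the essential oscillation of $\oS f$ on each $C(p_i)$ is at least $\eta$. By Lemma \ref{lem:paths}a), every neighborhood of $q$ contains one of these cylinders. So no representative of $\oS f$ is continuous at $q$.
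\end{proof}

\section{Concluding remarks}\label{sec:concl}

The Fourier transform is continuous on $L^1$ because it is bounded there and continuous on a dense subspace. For scattering, both parts of this argument can fail, as Theorems \ref{thm:generic} and \ref{thm:schwartz} show. What survives for every integrable signal is continuity in the mean at finite paths, as in Proposition \ref{prop:lebesgue}.

Our results do not cover every wavelet. For complex wavelets with kinks, real wavelets with kinks in dimension $d\ge2$, and wavelets that are not regular, we only have the criterion of Theorem \ref{thm:generic}: one pair $(p,a)$ with $R_p(a)>1$ is enough. We do not know whether any wavelet has $\Gamma=1$. We also make no claim about the convergence of $\oS_Jf$ in $L^2(\mu)$, which is a separate question raised in \cite{Mallat}.

Finally, all our examples use steps at which the frequency increases. Such steps carry little energy and are commonly discarded in computations \cite{BrunaMallat}. The normalization by the Dirac coefficients makes them visible, because the Dirac mass can put far less energy there than other signals do. Whether $\oS f$ is continuous on the paths of decreasing frequency is not decided here.

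\begin{thebibliography}{99}

\bibitem{Bruna} J.~Bruna, \emph{Scattering Representations for Recognition}, PhD thesis, \'Ecole Polytechnique, 2012.

\bibitem{BrunaMallat} J.~Bruna and S.~Mallat, Invariant scattering convolution networks, \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 35 (2013), 1872--1886.

\bibitem{CHL} A.~Chua, M.~Hirn and A.~Little, On generalizations of the nonwindowed scattering transform, \emph{Appl. Comput. Harmon. Anal.} 68 (2024), 101597.

\bibitem{Federer} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FG} H.~F\"uhr and M.~Getter, Energy propagation in scattering convolution networks can be arbitrarily slow, \emph{Appl. Comput. Harmon. Anal.} (2025), 101790.

\bibitem{Getter} M.~Getter, Universal admissibility for scattering transforms, arXiv:2608.18064, 2026.

\bibitem{Kato} T.~Kato, Schr\"odinger operators with singular potentials, \emph{Israel J. Math.} 13 (1972), 135--148.

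\bibitem{Mallat} S.~Mallat, Group invariant scattering, \emph{Comm. Pure Appl. Math.} 65 (2012), 1331--1398.

\bibitem{NT} F.~Nicola and S.~I.~Trapasso, Stability of the scattering transform for deformations with minimal regularity, \emph{J. Math. Pures Appl.} 180 (2023), 122--150.

\bibitem{Waldspurger} I.~Waldspurger, Exponential decay of scattering coefficients, \emph{Proc. Int. Conf. Sampling Theory and Applications (SampTA)}, 2017.

\bibitem{WGB} T.~Wiatowski, P.~Grohs and H.~B\"olcskei, Energy propagation in deep convolutional neural networks, \emph{IEEE Trans. Inform. Theory} 64 (2018), 4819--4842.

\bibitem{Zygmund} A.~Zygmund, \emph{Trigonometric Series}, 3rd ed., Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
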